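\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kk}{\mathrm{k}^{\mathrm M}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
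\DeclareMathOperator{\im}{Im}

\title{Milnor $\mathrm K$-theory modulo $p$ of arbitrary Henselian valued fields and Kato's dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a Henselian valued field of mixed characteristic $(0,p)$, with no restriction on its rank, residue field or defect. We compute its Milnor $\mathrm K$-theory modulo $p$, filtered by all the ideals of the valuation ring, in terms of logarithmic differential forms. The computation includes the classes that are invisible in the graded pieces found by Kato and by Izquierdo, Lucchini Arteche and Manzano Flores. We give necessary and sufficient conditions for the absence of such classes and relate them to Kato's formula for the $p$-cohomological dimension. Finally, we show that this formula fails for a complete defectless field of rank one.

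\medskip
\noindent\textbf{MSC Classes:} 19D45, 12G05, 12G10, 12J10.
\end{abstract}

\section{Introduction}

Let $(K,v)$ be a Henselian valued field of characteristic $0$, with value group $\Gamma$ and with residue field $k$ of characteristic $p>0$. The groups $\kk_q(K)=\mathrm K^{\mathrm M}_q(K)/p$ are the Galois cohomology groups $H^q(K,\mu_p^{\otimes q})$, and one would like to read them off from the valuation. The simplest prediction of this kind concerns the degrees in which they vanish:
\begin{equation}\label{formula}
\dim_p(K)=\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k).
\end{equation}

Kato \cite{Kato82} obtained \eqref{formula} for complete discretely valued fields by computing the graded pieces of the unit filtration on $\kk_q(K)$; see also \cite{BK}. Izquierdo, Lucchini Arteche and Manzano Flores \cite{ILM} recently treated the case where $\Gamma$ is dense in $\R$. Assuming $\mu_p\subset K$, they compute the graded pieces \cite[Thm.~1.2]{ILM} and show that these detect every nonzero class if $K$ is maximal \cite[Thm.~1.3]{ILM}. They deduce the inequality $\geq$ in \eqref{formula} in rank one, with equality for maximal fields \cite[Thm.~1.4]{ILM}, and they note that this last statement extends to finite rank.

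Here we compute the filtered group $\kk_q(K)$ itself, for every $K$, and we find the exact condition that should replace maximality.

\paragraph{Motivation}
For a non-discrete valuation, the graded pieces may retain very little of $\kk_q(K)$. For a perfectoid field with algebraically closed residue field they all vanish in positive degree, whereas $K^\times/K^{\times p}$ can be infinite. We call a nonzero class \emph{invisible} if no graded piece detects it. Infinite extensions of local fields and completed residue fields of analytic spaces are seldom maximal, so three questions arise. What is $\kk_q(K)$, invisible classes included? When are there no invisible classes? And does \eqref{formula} hold for all defectless fields? The last question is suggested by the counterexample to \eqref{formula} in \cite{ILM}, which comes from an extension with defect.

\paragraph{Results}
Theorems \ref{thm rho} and \ref{thm dlog} answer the first question. They describe the subquotient of $\kk_q(K)$ attached to any two ideals with $I^2\subseteq J\subseteq I$, and the quotient attached to any ideal containing $p$. Two of these pieces exhaust $\kk_q(K)$ when $p$ is odd, and three do when $p=2$. Theorem \ref{thm invisible} answers the second question. When $\Gamma/p\Gamma$ and $[k:k^p]$ are finite, the answer depends on a single cohomology group. It follows (Theorem \ref{thm cd}) that, for $k$ separably closed for instance, formula \eqref{formula} is then \emph{equivalent} to the absence of invisible classes over all finite extensions of $K$. The answer to the third question is no (Theorem \ref{thm example}).

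Among earlier results, the closest to Theorem \ref{thm rho} that go beyond graded pieces are the refined Swan conductors in degree one of Thatte \cite{Thatte}, for arbitrary valuations, and of Kato, Leal and Saito \cite{KLS}, for discrete ones. Theorem \ref{thm dlog} is a logarithmic Bloch--Kato--Gabber theorem for the valuation ring modulo $p$. For valuation rings of characteristic $p$, a non-logarithmic one is due to L\"uders and Morrow \cite{LM}.

\paragraph{On the proofs}
We first show that logarithmic forms modulo $p$ are flat and satisfy a form of Cartier's theorem. Non-logarithmic statements of this type are due to Gabber and Ramero \cite{GR} and to Gabber \cite[Appendix]{KST} in characteristic $p$, and to Bouis \cite{Bouis} over a perfectoid base. Our proof is a finite algorithm based on Tschirnhaus transformations. We then compute the graded pieces in arbitrary rank, using the Hochschild--Serre argument of \cite{Kato82,ILM} and Kato's device of multiplying by a generic unit \cite{Kato89}.

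To reach the invisible classes, we pass to an ultrapower and coarsen the valuation, so that they become visible. This use of saturation comes from the model theory of valued fields; see \cite{AK,JK}. The approximation conditions of Theorem \ref{thm invisible} and the tower of fields behind Theorem \ref{thm example} are modelled on Kuhlmann's work on additive polynomials in characteristic $p$ \cite{Kuhlmann}. No result of \cite{ILM} is used in the proofs.

\paragraph{Structure of the article}
After the notation and the statements, Section \ref{sec prelim} records some identities on forms and symbols. Theorems \ref{thm rho} and \ref{thm dlog} are proved in Section \ref{sec structure}, in six steps. Section \ref{sec invisible} deals with invisible classes, Section \ref{sec cd} with the dimension, and Section \ref{sec example} with the counterexample.

\subsection{Setting, conventions and notation}

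\paragraph{Valued fields}
Throughout, $(K,v)$ is Henselian of mixed characteristic $(0,p)$, with valuation ring $\cO$ and maximal ideal $\fm$. The ordered group $\Gamma$ is arbitrary, and $K$ need not contain $\mu_p$. We put
\[g=\dim_{\F_p}(\Gamma/p\Gamma),\qquad p^r=[k:k^p],\qquad n=g+r,\qquad e=\frac{p\,v(p)}{p-1}\in\Gamma_\Q=\Gamma\otimes\Q,\]
where $g$ and $r$ may be infinite. Note that $e\leq 2v(p)$, and that $v(p)+\gamma/p>\gamma$ exactly when $\gamma<e$. We fix an algebraic element $\lambda$ with $\lambda^{p-1}=-p$, so that $K(\lambda)=K(\mu_p)$.

For $\gamma\in\Gamma_\Q$ we set $\fa_\gamma=\{x\in K:v(x)\geq\gamma\}$, $\fa_{>\gamma}=\{x\in K:v(x)>\gamma\}$ and $\gr^\gamma=\fa_\gamma/\fa_{>\gamma}$. The ring $\gr K=\bigoplus_\gamma\gr^\gamma$ is a domain, and $\bar x\in\gr^{v(x)}$ denotes the class of $x\in K^\times$.

The field $K$ is \emph{defectless} if the degree of each finite extension is the product of its ramification index and its residue degree. It is \emph{maximal} if it has no proper immediate extension. In a maximal field, every chain of cosets of $\cO$-submodules of $K$ has nonempty intersection \cite[Thm.~4]{Kaplansky}, and finite extensions of maximal fields are maximal.

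\paragraph{Dimension of a field}
We write $\dim_p(K)$ for the $p$-cohomological dimension of $K$. Let $C^{-1}$ be the inverse Cartier operator of $k$ and let $H_p^{q+1}(k)$ be the cokernel of $C^{-1}-1:\Omega^q_k\to\Omega_k^q/d\Omega_k^{q-1}$. Kato's $\dim_p(k)$ is $r$ if $r=\infty$ or if $H_p^{r+1}(l)=0$ for all finite extensions $l/k$, and it is $r+1$ otherwise.

We use the norm residue isomorphism $\kk_q(L)\cong H^q(L,\mu_p^{\otimes q})$ for fields $L$ of characteristic $0$ \cite{Voevodsky}. We also use the Bloch--Kato--Gabber theorem \cite[Thm.~2.1]{BK}, which says that $\dlog$ identifies $\kk_q(k)$ with the kernel of the above map $C^{-1}-1$.

\paragraph{The filtration}
For $q\geq1$ and an ideal $I\subseteq\fm$, let $u_q(I)\subseteq\kk_q(K)$ be generated by the symbols $\{1+x,y_2,\dots,y_q\}$ with $x\in I$ and $y_j\in K^\times$. Put $u_q^0=\kk_q(K)$, $u_q^\gamma=u_q(\fa_\gamma)$ for $\gamma>0$, and $u_q^{>\gamma}=u_q(\fa_{>\gamma})$ for $\gamma\geq0$. A class has \emph{level} $\gamma$ if it lies in $u_q^\gamma\smallsetminus u_q^{>\gamma}$. It is \emph{invisible} if it is nonzero and has no level.

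\paragraph{Logarithmic forms}
Let $\omega^1$ be the $\cO/p$-module with generators $\dlog x$, for $x\in K^\times$, and relations $\dlog(xy)=\dlog x+\dlog y$ together with
\[(x+y)\dlog(x+y)=x\dlog x+y\dlog y\qquad(x,y\in\cO),\]
where $0\dlog0=0$. Put $\omega^q=\Lambda_{\cO/p}^q\,\omega^1$ and $\omega^{-1}=0$. For an $\cO$-module $M$, put $\omega^q(M)=M\otimes_\cO\omega^q$. For a tuple $y=(y_1,\dots,y_q)$ we abbreviate $\dlog y=\dlog y_1\wedge\dots\wedge\dlog y_q$, and $y_S$ is the subtuple indexed by a set $S$. Lemma \ref{lem forms} justifies the formulas
\[d(x\dlog y)=x\dlog x\wedge\dlog y,\qquad C^{-1}(x\dlog y)=x^p\dlog y,\qquad\dlog\{y\}=\dlog y.\]
The first one makes $\omega^\bullet(I/J)$ a complex for all submodules $J\subseteq I\subseteq K$. For ideals $J\subseteq I\subseteq\fm$ we define
\[\cH_q(I/J)=\frac{\omega^{q-1}(I/J)}{d\omega^{q-2}(I/J)+\big\langle(x^p+px)\dlog y:\ x^p\in I,\ px\in I,\ y\in(K^\times)^{q-1}\big\rangle},\]
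where the brackets denote the generated subgroup.

\paragraph{Best approximations}
A tuple $t=(t_1,\dots,t_N)$ in $K^\times$, possibly empty, is \emph{free} if the $\dlog t_j$ are linearly independent in $\omega^1(k)$, a vector space of dimension $n$. For a family $a=(a_i)$ in $K$ indexed by $i\in\{0,\dots,p-1\}^N$, set
\[\Psi_t(a)=\sum_ia_i^p\,t_1^{i_1}\cdots t_N^{i_N},\qquad\Phi_t(a)=\Psi_t(a)+pa_0.\]
We say that $x\in K$ has a \emph{best $\Psi_t$-approximation up to} $\delta\in\Gamma_\Q$ if the function $a\mapsto\min\{v(x-\Psi_t(a)),\delta\}$ attains a maximum, and likewise for $\Phi_t$.

\subsection{Main results}

\begin{theorem}\label{thm rho}
Let $q\geq1$ and let $I,J$ be ideals with $I^2\subseteq J\subseteq I\subseteq\fm$. There is an isomorphism
\[\rho:\cH_q(I/J)\xrightarrow{\ \sim\ }u_q(I)/u_q(J),\qquad x\dlog y_2\wedge\dots\wedge\dlog y_q\mapsto\{1+x,y_2,\dots,y_q\}.\]
\end{theorem}

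\begin{theorem}\label{thm dlog}
Let $q\geq1$ and let $I$ be an ideal with $p\in I\subseteq\fm$. The following sequence is exact:
\[0\to u_q(I)\to\kk_q(K)\xrightarrow{\dlog}\omega^q(\cO/I)\xrightarrow{C^{-1}-1}\omega^q(\cO/I)/d\omega^{q-1}(\cO/I).\]
\end{theorem}

The graded pieces of \cite{Kato82} and \cite[Thm.~1.2]{ILM} are the cases $(I,J)=(\fa_\gamma,\fa_{>\gamma})$ of the first theorem and $I=\fm$ of the second. As $u_q^{>e}=0$, the choice $I=p\cO$, $J=p^2\cO$ describes the whole group.

\begin{corollary}
For $p$ odd there is an exact sequence
\[0\to\cH_q(p\cO/p^2\cO)\xrightarrow{\ \rho\ }\kk_q(K)\xrightarrow{\dlog}\omega^q\xrightarrow{C^{-1}-1}\omega^q/d\omega^{q-1}.\]
For $p=2$ the same holds with $\kk_q(K)/u_q(4\cO)$ in place of $\kk_q(K)$, and $u_q(4\cO)\cong\cH_q(4\cO/4\fm)$.
\end{corollary}

The next theorem identifies the fields for which the graded pieces detect everything.

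\begin{theorem}\label{thm invisible}
The following conditions are equivalent, and they hold if $K$ is maximal.
\begin{enumerate}[(a)]
\item No group $\kk_q(K)$ contains an invisible class.
\item No symbol $\{y,t_1,\dots,t_N\}$ with $t$ free is invisible.
\item For every free tuple $t$, each $y\in K^\times$ has a best $\Psi_t$-approximation up to $v(py)$, and each $x\in p\cO$ has a best $\Phi_t$-approximation up to $e$.
\end{enumerate}
If $n<\infty$, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\kk_{n+1}(K)=u_{n+1}^e$.
\end{enumerate}
\end{theorem}

When $\mu_p\subset K$, condition (d) says that the injection $H_p^{r+1}(k)\to\kk_{n+1}(K)$ given by \eqref{top piece} is onto. We turn to formula \eqref{formula}, both sides of which are infinite if $n=\infty$.

\begin{theorem}\label{thm cd}
Assume that $n<\infty$.
\begin{enumerate}[(i)]
\item If all finite extensions of $K$ satisfy the conditions of Theorem \ref{thm invisible}, then $K$ is defectless and \eqref{formula} holds. This applies to maximal fields of any rank.
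\item Conversely, if $\dim_p(k)=r$ and \eqref{formula} holds, then all finite extensions of $K$ satisfy these conditions.
\item If $K$ is defectless, then $g+\dim_p(k)\leq\dim_p(K)\leq g+r+1$.
\end{enumerate}
\end{theorem}

For defectless fields, (iii) gives \eqref{formula} when $\dim_p(k)=r+1$ and leaves a gap of one otherwise. The gap cannot be closed.

\begin{theorem}\label{thm example}
For every prime $p$ there is a complete defectless field $K$ of mixed characteristic $(0,p)$, with $\Gamma=\Q$ and with $k$ separably closed and $[k:k^p]=p$, such that
\[\dim_p(K)=2>1=\dim_{\F_p}(\Gamma/p\Gamma)+\dim_p(k).\]
The group $\kk_2(K)$ is nonzero, and all its nonzero classes are invisible.
\end{theorem}

\begin{remark}
Over a defectless field of rank one, an invisible class lies in $u_q^\gamma$ for every $\gamma<e$, by Lemmas \ref{lem deep} and \ref{lem defectless}. Thus \cite[Thm.~1.3]{ILM} extends to defectless fields at every limit point $0<\gamma_\infty<e$. Theorem \ref{thm example} shows that it does not extend at $\gamma_\infty=e$.
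\end{remark}

\section{Preliminary computations}\label{sec prelim}

\begin{lemma}\label{lem forms}
Let $I\subseteq K$ be an $\cO$-submodule.
\begin{enumerate}[(i)]
\item The group $\omega^q(I)$ is the quotient of $(I/pI)\otimes_\Z\Lambda^q_\Z K^\times$ by the relations expressing that $x\mapsto x\otimes(x\wedge y)$ is additive on $I$, for each $y\in\Lambda^{q-1}_\Z K^\times$. In particular $d$ is well defined and $d^2=0$.
\item If $I'\subseteq K$ is a submodule with $x^p\in I$ for all $x\in I'$, then $C^{-1}:\omega^q(I')\to\omega^q(I)/d\omega^{q-1}(I)$ is well defined.
\item The map $\dlog:\kk_q(K)\to\omega^q$ is well defined. For $x\in\fm$ it sends $\{1+x,y\}$ to $(1+x)^{-1}d(x\dlog y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By right exactness, the relations are obtained from the additive relations for $x,x'\in\cO$ by multiplying by $c\in I$ and wedging with $y$. The result is the stated relation for the pair $cx,cx'$, because the terms in $\dlog c$ cancel. Every pair of elements of $I$ has this form. The formula for $d$ is then additive in $x$, and it kills each $x\otimes(x\wedge y)$.

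(ii) The map $x\mapsto x^p$ is additive from $I'$ to $I/pI$. For $x,z\in I'$, expanding $(x+z)^{p-1}(x\dlog x+z\dlog z)$ gives
\[(x+z)^p\dlog(x+z)-x^p\dlog x-z^p\dlog z=d\sum_{0<i<p}\frac1p\binom pi x^iz^{p-i}.\]

(iii) The relation for $1+(-1)=0$ gives $\dlog(-1)=0$. If $x\in\cO\smallsetminus\{0,1\}$, then $x\dlog x+(1-x)\dlog(1-x)=0$ and one of $x$, $1-x$ is a unit. Hence $\dlog x\wedge\dlog(1-x)=0$. The case $x\notin\cO$ follows from $1-x=-x(1-x^{-1})$. Finally, $(1+x)\dlog(1+x)=x\dlog x$.
\end{proof}

Let $w$ be a coarsening of $v$ with residue characteristic $p$. It is again Henselian. By (i), if $I$ and $J$ are modules over the valuation ring of $w$, then $\omega^\bullet(I/J)$ is the same for $v$ and for $w$. When they are proper ideals of that ring, so are $\cH_q(I/J)$ and $u_q(I)$.

\begin{lemma}\label{lem residue}
Let $\pi=(\pi_i)$ be an ordered family in $K^\times$ whose values form a basis of $\Gamma/p\Gamma$. Then
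\[\omega^q(k)=\bigoplus_S\Omega_k^{q-|S|}\wedge\dlog\pi_S,\]
compatibly with $d$ and $C^{-1}$, where $S$ runs over the finite sets of indices.
\end{lemma}

\begin{proof}
In $k\otimes K^\times$, the additive relations in which $x$ or $y$ lies in $\fm$ amount to killing $1+\fm$. Those in which $x$ and $y$ are units then become the relations presenting $\Omega^1_k$ as a quotient of $k\otimes k^\times$. Since $K^\times/(1+\fm)K^{\times p}=k^\times/k^{\times p}\oplus\bigoplus_i\F_p\pi_i$, this proves the case $q=1$. Now take exterior powers. The compatibilities are clear on generators.
\end{proof}

\begin{lemma}\label{lem above e}
If $J\subseteq I\subseteq\fa_{>e}$, then $u_q(I)=0$ and $\cH_q(I/J)=0$.
\end{lemma}

\begin{proof}
Let $0\neq z\in I$. Substitute $x=zX/p$ in the equations $(1+x)^p=1+z$ and $x^p+px=z$, and divide by $z$. Both equations reduce to $X=1$ modulo $\fm$, so each has a solution with $X\in\cO$. For the solution of the second one, $px$ and $x^p$ lie in $I$.
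\end{proof}

\begin{lemma}\label{lem product}
We have $u_q(I)\cdot u_{q'}(I')\subseteq u_{q+q'}(II')$. If $x,z\in\fm$ are nonzero and $v(xz)\geq e$, then $\{1+x,1-z\}=\{1+xz,x\}$.
\end{lemma}

\begin{proof}
Since $1+x(1-z)=(1+x)\big(1-\frac{xz}{1+x}\big)$, the Steinberg relations for $-x(1-z)$ and $-x$ give
\[\{1+x,1-z\}=-\Big\{1-\frac{xz}{1+x},\,-x(1-z)\Big\}.\]
This proves the first assertion. The second follows from this identity, the first assertion and Lemma \ref{lem above e}, because $-(1-z)\in(1+\fm)K^{\times p}$.
\end{proof}

\section{Proof of Theorems \ref{thm rho} and \ref{thm dlog}}\label{sec structure}

\subsection{Step 1: the map $\rho$ is well defined and surjective}

We work modulo $u_q(I^2)$, with $x\in I$. The symbol $\{1+x,y\}$ is then additive in $x$. From $(1+x)^p\equiv1+px\pmod{I^2}$ we get $u_q(pI)\subseteq u_q(I^2)$. Hence $\{1+x,-1\}\in u_2(I^2)$: this is clear for $p$ odd, and for $p=2$ it follows from Lemma \ref{lem product} and $-1=1-2$. As $\{z,z\}=\{-1,z\}$, the symbol is alternating in $y$. As $\{1+x,x\}=\{1+x,-1\}$, it vanishes on the relations of Lemma \ref{lem forms}(i) and on exact forms.

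Suppose now that $x^p,px\in I$, and let $E(X)=\sum_{i<p}X^i/i!$. We have $E(X)^p\equiv\exp(pX)\pmod{X^p}$ and $E(X)^p\equiv E(X^p)\pmod p$. Therefore
\[E(X)^p\equiv1+pX+X^p\pmod{(p^2X^2,\,pX^p,\,X^{2p})\,\Z_{(p)}[X]},\]
so that $\{1+x^p+px\}\in u_1(I^2+pI)\subseteq u_1(I^2)$. Thus $\rho$ is well defined, and it is surjective by the definition of $u_q(I)$. By Lemma \ref{lem forms}(iii),
\begin{equation}\label{dlog rho}
\dlog\rho(\eta)\equiv d\eta\pmod{J\omega^q}.
\end{equation}

\subsection{Step 2: flatness and closed forms}

Consider the $\Gamma$-graded $\F_p$-algebra $A=\bigoplus_{\gamma\in\Gamma}\fa_\gamma/p\fa_\gamma$. Each $x\in K^\times$ defines a unit $[x]\in A_{v(x)}$. For $\delta\geq0$, let $\tau^\delta\in A_{-\delta}$ be the class of $1$. Every homogeneous element of $A$ has the form $\tau^\delta[x]$, and $A/(\tau^\delta:\delta>0)=\gr K$. Let $D\subseteq A$ be the graded subring such that $D_\gamma$ consists of the classes of the $p$-th powers lying in $\fa_\gamma$. Its homogeneous elements are the $\tau^\delta[x]^p$, and $D_0$ is a quotient of $\cO$ through the Frobenius.

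The map $d:A=\bigoplus\omega^0(\fa_\gamma)\to\bigoplus\omega^1(\fa_\gamma)=A\otimes_\cO\omega^1$ is a $D$-derivation. The induced map on $\Omega^1_{A/D}$ has the inverse $\dlog x\mapsto[x]^{-1}d[x]$. So we have an isomorphism of complexes
\begin{equation}\label{rees}
\Omega^\bullet_{A/D}\cong\bigoplus_{\gamma\in\Gamma}\omega^\bullet(\fa_\gamma).
\end{equation}
In particular $\Omega^1_{\gr K}=\gr K\otimes_k\omega^1(k)$. Thus $t$ is free if and only if the $\bar t_j$ are $p$-independent in $\Frac(\gr K)$.

If $B\subseteq\gr K$ is a graded subring containing $(\gr K)^p$, its nonzero homogeneous elements are invertible in $B$. Taking homogeneous components in an equation $b\bar x=b'$, we see that
\begin{equation}\label{frac}
\bar x\in\Frac B\ \Longrightarrow\ \bar x\in B\qquad(x\in K^\times).
\end{equation}

Fix a free tuple $t$ of length $N\geq0$. To each tuple $s$ in $K^\times$ extending $t$, free or not, we attach the \emph{chart}
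\[P_s=D[(X_j)_j]/(X_j^p-[s_j]^p)_j,\qquad\deg X_j=v(s_j),\]
together with the map $\phi:P_s\to A$, $X_j\mapsto[s_j]$. A morphism of charts is a graded $D$-algebra map that commutes with $\phi$ and fixes $X_1,\dots,X_N$. Every $f\in P_s$ satisfies $f^p=\phi(f)^p\in D$. This has three consequences.
\begin{itemize}
\item Any choice of homogeneous preimages of the $[s_j]$, $j>N$, in a chart $P'$ defines a morphism $P_s\to P'$.
\item A homogeneous element of $P_s$ is a unit if and only if its image in $\gr K$ is nonzero.
\item The ring $(P_s)_0$ is local and integral over $D_0$, hence Henselian.
\end{itemize}
A \emph{monomial} is an element that is zero or the product of some $\tau^\delta$ and a homogeneous unit. Morphisms preserve monomials.

\begin{lemma}\label{lem monomial}
For every homogeneous $f\in P_s$, there is a morphism $P_s\to P_{s'}$ sending $f$ to a monomial, with $s'$ of the same length as $s$.
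\end{lemma}

\begin{proof}
We argue by induction on the length of $s$. Suppose that $s=t$ and $f\neq0$. Factoring out the smallest power of $\tau$ in the coefficients, we write $f=\tau^\delta h$, where some coefficient of $h$ is a unit. By $p$-independence, $h$ has nonzero image in $\gr K$, so it is a unit.

Otherwise write $P_s=Q[X]/(X^p-[x]^p)$, where $x$ is the last entry of $s$. By induction, we may change $Q$, keeping its length, so that finitely many given homogeneous elements become monomials. We do this for the coefficients of $f$ and factor out a power of $\tau$. It remains to treat a homogeneous polynomial $h\in Q[X]$, of degree $<p$ in $X$, whose reduction $\bar h\in\bar Q[X]$ is nonzero. Here $\bar Q$ is the image of $Q$ in $\gr K$. We use a second induction, on the multiplicity $m$ of $\bar x$ as a root of $\bar h$. If $m=0$, then $h$ is a unit of $P_s$.

Let $m\geq1$. Then $\bar x$ has degree $<p$ over $\Frac\bar Q$ and $\bar x^p\in\bar Q$, so $\bar x\in\bar Q$ by \eqref{frac}. As $m<p$, it is a simple root of the derivative $\bar h^{(m-1)}$. Lift it to a unit $a_0\in Q_{v(x)}$, and apply Hensel's lemma to the polynomial $h^{(m-1)}(a_0Y)/(a_0h^{(m)}(a_0))\in Q_0[Y]$ at $Y=1$. We obtain a lift $a\in Q_{v(x)}$ of $\bar x$ with $h^{(m-1)}(a)=0$.

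Write $[x]-\phi(a)=\tau^\epsilon[z]$ with $\epsilon>0$. The morphism $P_s\to Q[Z]/(Z^p-[z]^p)$ given by $X\mapsto a+\tau^\epsilon Z$ sends $h$ to
\[\sum_{i<p}b_i\tau^{i\epsilon}Z^i,\qquad b_i=h^{(i)}(a)/i!,\]
where $b_m$ is a unit and $b_{m-1}=0$. After changing $Q$, each nonzero $b_i$ is $\tau^{\delta_i}$ times a unit, with $\delta_m=0$. Factor out $\tau^\delta$, where $\delta=\min(\delta_i+i\epsilon)\leq m\epsilon$. The reduction of the remaining polynomial is nonzero, has degree $\leq m$, and has no term of degree $m-1$. It is not divisible by $(Z-\bar z)^m$, since $m\bar z\neq0$. So the multiplicity has dropped.
\end{proof}

\begin{proposition}\label{prop cartier}
Let $J\subseteq I\subseteq K$ be submodules and let $t$ be a free tuple of length $N$.
\begin{enumerate}[(i)]
\item The $\cO/p$-modules $\omega^q$ are flat.
\item The closed forms in $\omega^q(I/J)$ are generated by the exact forms and the forms $x^p\dlog y$ with $x^p\in I$.
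\item Let $y\in K^\times$ and $\beta\in\Gamma$ with $0<\beta\leq v(p)$. Then $\dlog y\wedge\dlog t\in\fa_\beta\omega^{N+1}$ implies $y\in\im\Psi_t+y\fa_\beta$.
\item If $pI\subseteq J$ and $\sum_Sx_S\dlog t_S=0$ in $\omega^q(I/J)$, with $x_S\in I$, then all $x_S$ lie in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
A monomial killed by $\phi$ is zero. By Lemma \ref{lem monomial}, every element of the kernel of $\phi$ therefore dies in some chart. Any two charts map to a third one, obtained by juxtaposing their extra variables. It follows that the category of charts is filtered, with colimit $A$. Hence
\[\Omega^\bullet_{A/D}=\varinjlim\Omega^\bullet_{P_s/D}=\varinjlim A\otimes_{P_s}\Omega^\bullet_{P_s/D}.\]
The $\dlog X_S$ have degree zero and form a basis of $\Omega^\bullet_{P_s/D}$ over $P_s$. Taking degree zero in \eqref{rees} exhibits $\omega^q$ as a filtered colimit of free $\cO/p$-modules, whence (i).

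For (ii), we may assume that $I=\fa_\gamma$ and $J=\fa_{\gamma+\delta}$ with $\gamma,\delta\in\Gamma$. Then $\omega^\bullet(I/J)$ is the part of degree $\gamma$ of $\varinjlim\Omega^\bullet_{P_s/D}/\tau^\delta$. Each term of this colimit has the basis $X^i\dlog X_S$ over $D/\tau^\delta$, where $0\leq i_j<p$. For fixed $i$, the differential is the wedge product with $\sum_ji_j\dlog X_j$. So the summands with $i\neq0$ are acyclic, and the summand with $i=0$ gives the forms $x^p\dlog y$.

For (iii), choose a chart with a homogeneous lift $f$ of $[y]$ such that $df\wedge\dlog X_1\wedge\dots\wedge\dlog X_N$ is divisible by $\tau^\beta$. Then $\partial f/\partial X_j$ is divisible by $\tau^\beta$ for all $j>N$. Modulo $\tau^\beta$, the element $f$ is thus a polynomial over $D$ in $X_1,\dots,X_N$, which is the assertion.

For (iv), suppose the contrary and let $\beta=\min v(x_S)$, so that $J\subseteq\fa_{>\beta}$. By (i), the form already vanishes in $\omega^q(\fa_\beta/J)$. Its image in $\omega^q(\gr^\beta)$ is nonzero because $t$ is free, a contradiction.
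\end{proof}

\subsection{Step 3: the graded pieces}

\begin{proposition}\label{prop graded}\leavevmode
\begin{enumerate}[(i)]
\item Theorem \ref{thm dlog} holds for $I=\fm$.
\item The map $\rho:\cH_q(\gr^e)\to u_q^e$ is bijective.
\item For $0<\gamma<e$, the map $\rho:\cH_q(\gr^\gamma)\to u_q^\gamma/u_q^{>\gamma}$ is bijective, and $d$ embeds $\cH_q(\gr^\gamma)$ in $\omega^q(\gr^\gamma)$.
\end{enumerate}
\end{proposition}

Suppose that $\lambda\in K$. As $(\lambda x)^p+p\lambda x=\lambda^p(x^p-x)$, division by $\lambda^p$ identifies $\cH_q(\gr^e)$ with the cokernel of $C^{-1}-1$ on $\omega^{q-1}(k)$. So (ii) reads
\begin{equation}\label{top piece}
u_q^e\cong\bigoplus_SH_p^{q-|S|}(k),
\end{equation}
with $S$ as in Lemma \ref{lem residue} and $|S|<q$.

\begin{proof}
(i) Multiplying lifts of symbols by $\{\pi_S\}$ defines a map $\bigoplus_S\kk_{q-|S|}(k)\to\kk_q(K)/u_q^{>0}$. It is onto, since $\{\pi_i,\pi_i\}=\{-1,\pi_i\}\in u_2^{>0}$. Its composite with $\dlog$ is the direct sum of the maps $\dlog$ for $k$. Lemma \ref{lem residue} and the Bloch--Kato--Gabber theorem give the result.

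(ii) We may assume that $e\in\Gamma$. Then $v(\lambda)=e/p=e-v(p)\in\Gamma$, so $\lambda$ lies in the maximal unramified extension $K^\ur$. The group $G=\Gal(K^\ur/K)$ has $p$-cohomological dimension at most $1$. The Hochschild--Serre spectral sequence and the norm residue isomorphism therefore give an injection
\[H^1\big(G,\mu_p\otimes\kk_{q-1}(K^\ur)\big)\hookrightarrow\kk_q(K),\]
compatible with cup products up to sign. By Lemma \ref{lem residue}, the complex $\omega^\bullet(\gr^\gamma)$ of $K^\ur$ is obtained from that of $K$ by the scalar extension $k^p\to(k^{\mathrm{sep}})^p$. Hence invariant forms descend to $K$, and a form over $K$ that becomes exact over $K^\ur$ is exact. Note also that $\cH_q(\gr^e)$ is the cokernel of
\[\wp=C^{-1}+p:\omega^{q-1}(\gr^{e/p})\to\omega^{q-1}(\gr^e)/d\omega^{q-2}(\gr^e),\]
where $p$ acts through the multiplication $\gr^{e/p}\to\gr^e$.

Let $\eta=\sum_jx_j\dlog y_j$, with $x_j\in\fa_e$ and tuples $y_j$, satisfy $\rho(\eta)=0$. For $v(z)\geq e/p$ we have $(1+z)^p\equiv1+z^p+pz$ modulo $\fa_{>e}$. By Hensel's lemma there are $z_j\in K^\ur$ with $v(z_j)\geq e/p$ and $(1+z_j)^p=1+x_j$. Then $\theta=\sum_jz_j\dlog y_j$ satisfies $\wp\theta=\eta$. The same congruence shows that the equivariant map
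\[\mu_p\otimes\kk_{q-1}(K^\ur)\to\omega^{q-1}_{K^\ur}(\gr^{e/p}),\qquad\zeta\otimes\alpha\mapsto(\zeta-1)\dlog\alpha,\]
lands in $\ker\wp$. It sends the cocycle $\sigma\mapsto\sum_j\frac{\sigma(1+z_j)}{1+z_j}\otimes\{y_j\}$ to $\sigma\mapsto\sigma\theta-\theta$. The former cocycle represents $\pm\rho(\eta)$, so it is a coboundary. We can thus make $\theta$ invariant by subtracting an element of $\ker\wp$. Hence $\eta\in\im\wp$ over $K$.

(iii) If $x^p\in\fa_\gamma$, then $px\in\fa_{>\gamma}$. By Proposition \ref{prop cartier}(ii), $\cH_q(\gr^\gamma)$ is therefore the quotient of $\omega^{q-1}(\gr^\gamma)$ by the closed forms. It remains to show that $\rho(\eta)=0$ implies $d\eta=0$. Since $[K(\lambda):K]<p$, passing to $K(\lambda)$ preserves $\Gamma/p\Gamma$ and extends $k$ separably. By Lemma \ref{lem residue} it is injective on $\omega^q(\gr^\gamma)$, so we may assume that $\lambda\in K$.

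Let $K'$ be the Henselization of $K(T)$ for the Gauss valuation, and choose $c\in K$ with $v(c)=e-\gamma$. By Lemma \ref{lem product}, multiplication by $\{1-cT\}$ kills $u_q^{>\gamma}$ and sends $\rho(\eta)$ to $\pm\rho(cT\,d\eta)$. Put $\theta=c\lambda^{-p}d\eta\in\omega^q(k)$. By (ii) for $K'$, there is a form $\xi$ such that
\[T\theta\equiv C^{-1}\xi-\xi\quad\text{modulo exact forms}.\]
By Lemma \ref{lem residue} we may work in one component, so that $\theta\in\Omega_k^j$ and $\xi\in\Omega^j_{k(T)}$.

Let $W_i$ be the part of degree $i$ of the de Rham complex of $k[T^{\pm1}]$, and expand forms at $T=\infty$ as series of elements of the $W_i$. The map $d$ preserves $W_i$, and $C^{-1}:W_i\to W_{pi}/dW_{pi}$ is injective by Cartier's theorem. If the leading term of $\xi$ had degree $m>0$, the congruence would fail in degree $pm$. So $\xi$ has no term of positive degree, and $T\theta$ is exact. Then $dT\wedge\theta+T\,d\theta=0$, which forces $\theta=0$.
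\end{proof}

\subsection{Step 4: proof of Theorem \ref{thm dlog}}

The sequence is a complex by Lemma \ref{lem forms}. By a colimit argument, we may assume that $I=\fa_\delta$ with $\delta\in\Gamma$ and $0<\delta\leq v(p)$. Let $\fp$ be the radical of $I$. We apply Proposition \ref{prop graded}(i) to the coarsening with ring $\cO_\fp$ and maximal ideal $\fp$.

Let $\alpha\in\kk_q(K)$ satisfy $\dlog\alpha\in I\omega^q$. Then $\alpha\in u_q(\fp)$, so $\alpha\in u_q^\gamma$ for some $\gamma>0$ of which a multiple exceeds $\delta$. Suppose that $\gamma<\delta$, and put $\gamma'=\min\{2\gamma,\delta\}$. Write $\alpha\equiv\rho(\eta)$ with $\eta\in\omega^{q-1}(\fa_\gamma/\fa_{\gamma'})$. By \eqref{dlog rho} and flatness, $\eta$ is closed. As $p\in\fa_{\gamma'}$, Proposition \ref{prop cartier}(ii) shows that $\eta$ vanishes in $\cH_q(\fa_\gamma/\fa_{\gamma'})$. Hence $\alpha\in u_q^{\gamma'}$. After finitely many repetitions, $\alpha\in u_q(I)$.

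Now let $\theta\in\omega^q$ represent an element of the kernel of $C^{-1}-1$. By flatness, $\omega^q(\cO/\fp)$ injects into $\omega^q(\cO_\fp/\fp)$. After subtracting an element of $\dlog\kk_q(K)$, we may thus assume that $\theta\in\fa_\gamma\omega^q$, with $\gamma$ as before. If $\gamma<\delta$, then $C^{-1}\theta$ has a representative in $\fa_{\gamma'}\omega^q$, so $\theta\equiv d\xi\pmod{\fa_{\gamma'}\omega^q}$ for some $\xi\in\omega^{q-1}$. The image of $\xi$ in $\omega^{q-1}(\cO/\fa_\gamma)$ is closed. By Proposition \ref{prop cartier}(ii), we may assume without changing $d\xi$ that $\xi$ comes from $\omega^{q-1}(\fa_\gamma)$. By \eqref{dlog rho}, subtracting $\dlog$ of a lift of $\rho(\xi)$ moves $\theta$ into $\fa_{\gamma'}\omega^q$. Again finitely many repetitions suffice.\qed

\subsection{Step 5: best approximations and levels}

Let $t$ be free. The $\bar t^{\,i}$ are linearly independent over $(\gr K)^p$. Moreover $v(pa_0)>v(a_0^p)$ if $v(a_0^p)<e$, and $v(pa_0)\geq e$ otherwise. Hence
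\begin{equation}\label{orth}
v(\Psi_t(a))=\min_iv(a_i^pt^i),\qquad\min\{v(\Phi_t(a)),e\}=\min\{v(\Psi_t(a)),e\}.
\end{equation}
On the module of families $a$ with $\Psi_t(a)\in\fa_\gamma$, both $\Psi_t$ and $\Phi_t$ are additive modulo $p\fa_\gamma$.

Let $a$ give a best approximation of $x$ up to $\delta\leq v(px)$, by $\Psi_t$ or by $\Phi_t$. In the second case assume also that $\delta\leq e$. Then the remainder $z$ satisfies
\begin{equation}\label{remainder}
v(z)\geq\delta\qquad\text{or}\qquad(t,z)\text{ is free}.
\end{equation}
Otherwise $v(x)\leq v(z)<\delta$, and $\bar z\in(\gr K)^p[\bar t\,]$ by \eqref{frac}. So $\bar z=\overline{\Psi_t(b)}$ for some $b$, and $a+b$ gives a better approximation.

\begin{lemma}\label{lem span}
Let $0<\ell\leq v(p)$ and let $t$ be free. Assume that, for every free $s$ extending $t$, each $y\in K^\times$ has a best $\Psi_s$-approximation up to $v(y)+\ell$. Then, given finitely many $y\in K^\times$, there is a free $s$ extending $t$ such that each of them satisfies $y\in\im\Psi_s+y\fa_\ell$. This relation implies $\dlog y\in\sum_j\cO\dlog s_j+\fa_\ell\omega^1$.
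\end{lemma}

\begin{proof}
Treat the elements $y$ in turn, and append the remainder $z$ to the tuple whenever $z\notin y\fa_\ell$. The tuple stays free by \eqref{remainder}. If $y=\Psi_s(a)+z$ with $z\in y\fa_\ell$, then all the terms lie in $y\cO$ by \eqref{orth}, and $\dlog y=\sum_i(a_i^ps^i/y)\dlog(s^i)+(z/y)\dlog z$.
\end{proof}

\begin{lemma}\label{lem level}
Let $t$ be free, and let $0<\gamma<\delta\leq\min\{2\gamma,e\}$ in $\Gamma_\Q$. Let $\eta=\sum_{|S|=q-1}x_S\dlog t_S$, where each $x_S\in\fa_\gamma$ has a best $\Phi_t$-approximation up to $\delta$. Then either $\eta=0$ in $\cH_q(\fa_\gamma/\fa_\delta)$, or every lift of $\rho(\eta)$ to $u_q^\gamma$ has a level $\beta<\delta$.
\end{lemma}

\begin{proof}
We have $\delta-\gamma\leq e/2\leq v(p)$, so $p\fa_\gamma\subseteq\fa_\delta$. Write $x_S=\Phi_t(a_S)+z_S$, with $z_S\in\fa_\gamma$ as in \eqref{remainder}. The terms $(a_{S,0}^p+pa_{S,0})\dlog t_S$ vanish in $\cH_q(\fa_\gamma/\fa_\delta)$. For each $i\neq0$, choose an index $j(i)$ with $i_{j(i)}\neq0$. The exact forms
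\[d(a^pt^i\dlog t_{S'})=a^pt^i\sum_ji_j\dlog t_j\wedge\dlog t_{S'}\]
allow us to eliminate $\dlog t_{j(i)}$ from the terms containing $t^i$. So $\eta$ has the same class as
\[\eta'=\eta_1+\sum_Sz_S\dlog t_S,\qquad\eta_1=\sum_{i\neq0}\ \sum_{S\not\ni j(i)}b_{S,i}^pt^i\dlog t_S,\]
for some $b_{S,i}$ with $b_{S,i}^pt^i\in\fa_\gamma$. Let $\beta$ be the least valuation of the $z_S$ and the $b_{S,i}^pt^i$. If $\beta\geq\delta$, the class is zero. Otherwise, by Proposition \ref{prop graded}(iii), it suffices to check that $d\eta'\neq0$ in $\omega^q(\gr^\beta)$.

Suppose that $v(z_S)=\beta$ for some $S$, and let $S^c$ be its complement. Then $d\eta'\wedge\dlog t_{S^c}=\pm z_S\dlog z_S\wedge\dlog t$, which is nonzero because $(t,z_S)$ is free. If there is no such $S$, then $d\eta'=d\eta_1$. The forms $\bar t^{\,i}\dlog t_{S'}$ are linearly independent over $(\gr K)^p$. For $j(i)\notin S$, the coefficient of $t^i\dlog t_{j(i)}\wedge\dlog t_S$ in $d\eta_1$ is $i_{j(i)}b_{S,i}^p$. Hence $d\eta_1\neq0$.
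\end{proof}

\subsection{Step 6: injectivity of $\rho$}

Call a pair $(I,J)$ with $I^2\subseteq J\subseteq I$ \emph{good} if $\rho$ is injective on $\cH_q(I/J)$. For $J\subseteq J'\subseteq I$, the sequence $\cH_q(J'/J)\to\cH_q(I/J)\to\cH_q(I/J')\to0$ is exact. As the maps $\rho$ are onto, a diagram chase gives two rules:
\begin{itemize}
\item if $(I,J)$ is good, so is $(I,J')$;
\item if $(I,J')$ and $(J',J)$ are good, so is $(I,J)$.
\end{itemize}
By the first rule and a colimit argument, it suffices to treat $(\fa_\gamma,\fa_{2\gamma})$ for $\gamma\in\Gamma_{>0}$. If $\gamma\geq e$, this pair is good by Proposition \ref{prop graded}(ii) and Lemma \ref{lem above e}. Assume from now on that $\gamma<e$.

\paragraph{Passing to an ultrapower}
Let $K^*$ be an ultrapower of $K$ for a nonprincipal ultrafilter on $\mathbb N$. It is Henselian and $\aleph_1$-saturated: a countable system of first-order conditions has a solution as soon as each finite subsystem has one. Write $\cH(K)$ for $\cH_q(\fa_\gamma/\fa_{2\gamma})$. By Lemma \ref{lem forms}(i), each defining relation of $\cH(K^*)$ holds coordinatewise. So there is a homomorphism from $\cH(K^*)$ to the ultrapower of the group $\cH(K)$, whose composite with $\cH(K)\to\cH(K^*)$ is the diagonal embedding. Thus $\cH(K)$ injects into $\cH(K^*)$, and we may assume that $K$ is $\aleph_1$-saturated.

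\paragraph{Coarsening the valuation}
Put $\ell=\min\{\gamma,e-\gamma\}\leq v(p)$. Let $\Delta$ be the convex subgroup of the $\beta\in\Gamma$ such that $m|\beta|<\ell$ for all integers $m$. Let $w:K^\times\to\Gamma/\Delta$ be the corresponding coarsening, which has residue characteristic $p$. We denote images in $(\Gamma/\Delta)_\Q$ by a dot, and we write $\fb_\beta$, $\fb_{>\beta}$ for the ideals defined by $w$. We have $0<\dot\gamma<\dot e$. Set $\delta=\dot\gamma+\dot\ell=\min\{2\dot\gamma,\dot e\}$. It is enough to show that each step of the chain
\[\fa_\gamma\supseteq\fb_{>\dot\gamma}\supseteq\fb_\delta\supseteq\fa_{2\gamma}\]
is good.

\paragraph{The first step}
Let $\eta\in\omega^{q-1}(\fa_\gamma/\fb_{>\dot\gamma})$ satisfy $\rho(\eta)=0$. By Proposition \ref{prop graded}(iii) for $w$, the form $d\eta$ vanishes in $\omega^q(\fb_{\dot\gamma}/\fb_{>\dot\gamma})$. By flatness it vanishes in $\omega^q(\fa_\gamma/\fb_{>\dot\gamma})$. Since $x^p\in\fa_\gamma$ implies $px\in\fb_{>\dot\gamma}$, Proposition \ref{prop cartier}(ii) shows that the class of $\eta$ is zero.

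\paragraph{The second step}
We claim that, for $w$, every $x\in K^\times$ has best approximations up to $w(x)+\dot\ell$, and hence up to any smaller bound. Let $F$ be one of the maps $\Psi_t$, $\Phi_t$. We may assume that all values $w(x-F(a))$ are less than $w(x)+\dot\ell$. By the choice of $\Delta$, the interval from $w(x)$ to $w(x)+\dot\ell$ embeds in $\R$. So there is a sequence $(a^{(m)})$ whose values are cofinal. The conditions $v(x-F(a))\geq v(x-F(a^{(m)}))$ on $a$ are finitely satisfiable. By saturation they have a common solution, which proves the claim.

Now let $\dot\gamma<\beta<\delta$. By Lemma \ref{lem span} for $w$, every element of $\omega^{q-1}(\fb_\beta/\fb_\delta)$ has the form $\sum_Sx_S\dlog t_S$, with $t$ free for $w$. By Lemma \ref{lem level}, the pair $(\fb_\beta,\fb_\delta)$ is good. Passing to the colimit over $\beta$, so is $(\fb_{>\dot\gamma},\fb_\delta)$.

\paragraph{The third step}
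We have $\delta=2\dot\gamma$ or $\delta=\dot e$. In either case, $(\fb_\delta,\fb_{>2\dot\gamma})$ is good by Proposition \ref{prop graded} and Lemma \ref{lem above e} for $w$. As $\fb_{>2\dot\gamma}\subseteq\fa_{2\gamma}$, the first rule applies. This completes the proof of Theorem \ref{thm rho}.\qed

\section{Fields without invisible classes}\label{sec invisible}

For a free tuple $t$, consider the following two properties. In both, $s$ runs over the free tuples extending $t$, including $t$ itself.
\begin{itemize}
\item[$(*_t)$] Each $y\in K^\times$ has a best $\Psi_s$-approximation up to $v(py)$.
\item[$(**_t)$] Each $x\in p\cO$ has a best $\Phi_s$-approximation up to $e$.
\end{itemize}
Condition (c) of Theorem \ref{thm invisible} is their conjunction for the empty tuple. Under $(*_t)$, Lemma \ref{lem span} applies with $\ell=v(p)$, so any finite set of forms lies in the span of the $\dlog s_S$ for some free $s$ extending $t$. We first translate approximation into a statement on symbols.

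\begin{lemma}\label{lem symbols}
Let $t$ be free of length $N$.
\begin{enumerate}[(i)]
\item Let $y\in K^\times$ and $\beta\in\Gamma$ with $0<\beta\leq v(p)$. Then $\{y,t\}\in u_{N+1}^\beta$ if and only if $y\in\im\Psi_t+y\fa_\beta$.
\item Assume $(*_t)$. Let $x\in p\cO$ and $v(p)\leq\beta\leq e$. Then $\{1+x,t\}\in u_{N+1}^\beta$ if and only if $x\in\im\Phi_t+\fa_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Theorem \ref{thm dlog}, the first condition means that $\dlog y\wedge\dlog t\in\fa_\beta\omega^{N+1}$. One implication is Proposition \ref{prop cartier}(iii). The other follows from the formula for $\dlog y$ in the proof of Lemma \ref{lem span}.

(ii) We have $p^2\in\fa_\beta$. By Theorem \ref{thm rho}, the first condition means that $x\dlog t$ vanishes in $\cH_{N+1}(p\cO/\fa_\beta)$. The forms $a^pt^i\dlog t$ with $i\neq0$ are exact. Together with \eqref{orth}, this shows that the second condition implies the first.

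Conversely, suppose that $x\dlog t$ vanishes in $\cH_{N+1}(p\cO/\fa_\beta)$. Modulo exact forms, it is then the image under $C^{-1}+p$ of an element of $\omega^N(\fa_{v(p)/p})$. By Lemma \ref{lem span} there is a free $s$ extending $t$ such that
\[x\dlog t=d\xi+\sum_S(z_S^p+pz_S)\dlog s_S\quad\text{in }\omega^N(p\cO/\fa_\beta),\]
with $z_S^p\in p\cO$. Enlarging $s$, we may also assume that $\xi$ is a combination of the $\dlog s_{S'}$ with coefficients in $p\cO\cap\im\Psi_s$. Then $d\xi=\sum_Sf_S\dlog s_S$, where $f_S=\Psi_s(a_S)$ and $a_{S,0}=0$.

Let $S_0=\{1,\dots,N\}$. For $S\neq S_0$, Proposition \ref{prop cartier}(iv) gives $f_S+z_S^p+pz_S\in\fa_\beta$. This element is a value of $\Phi_s$, so $f_S\in\fa_\beta$ by \eqref{orth}. Hence $f_{S_0}\dlog t=d\xi$ is closed. By Proposition \ref{prop cartier}(iv) and \eqref{orth} again, every term of $f_{S_0}$ involving some $s_j$ with $j>N$ lies in $\fa_\beta$. Since $x\equiv f_{S_0}+z_{S_0}^p+pz_{S_0}\pmod{\fa_\beta}$, we get $x\in\im\Phi_t+\fa_\beta$.
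\end{proof}

\begin{lemma}\label{lem deep}
Assume $(*_t)$ for some free $t$, and let $\alpha\in\kk_q(K)$ be invisible. Then $(**_t)$ fails, and $\alpha\in u_q^{\gamma_m}$ for all $m\geq1$, where $\gamma_m=(1-p^{-m})e$.
\end{lemma}

\begin{proof}
Write $\dlog\alpha=\sum_Sx_S\dlog s_S$, with $s$ free and $x_S\in\cO$. Let $J$ be an ideal with $p\in J\subseteq\fm$. By Theorem \ref{thm dlog} and Proposition \ref{prop cartier}(iv), we have $\alpha\in u_q(J)$ if and only if all $x_S$ lie in $J$. If $\min v(x_S)<v(p)$, this minimum would be the level of $\alpha$. Hence $\alpha\in u_q(p\cO)=u_q^{\gamma_1}$.

Under $(**_t)$, Lemmas \ref{lem span} and \ref{lem level}, with $\gamma=v(p)$ and $\delta=e$, would give $\alpha\in u_q^e$. Then $\alpha$ would have level $e$, a contradiction.

Finally, $\gamma_{m+1}=v(p)+\gamma_m/p$. So $\Phi_s(a)\equiv\Psi_s(a)$ modulo $\fa_{\gamma_{m+1}}$ whenever either side lies in $\fa_{\gamma_m}$. By $(*_t)$, the elements of $\fa_{\gamma_m}$ thus have best $\Phi_s$-approximations up to $\gamma_{m+1}$, for all free $s$ extending $t$. Lemmas \ref{lem span} and \ref{lem level} now show that $\alpha\in u_q^{\gamma_m}$ implies $\alpha\in u_q^{\gamma_{m+1}}$.
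\end{proof}

\begin{proof}[Proof of Theorem \ref{thm invisible}]
Clearly (a) implies (b), and (c) implies (a) by Lemma \ref{lem deep}. Assume (b) and let $t$ be free. The set of $\beta\in[0,v(p)]$ with $\{y,t\}\in u_{N+1}^\beta$ has a largest element. By Lemma \ref{lem symbols}(i), this gives the first half of (c). Lemma \ref{lem symbols}(ii) is then available, and it gives the second half in the same way.

Let $n<\infty$. By Proposition \ref{prop graded}, the graded piece of index $\gamma<e$ embeds in $\omega^q(\gr^\gamma)$, which is zero for $q>n$. So
\begin{equation}\label{high degree}
\text{for }q>n,\text{ every class in }\kk_q(K)\smallsetminus u_q^e\text{ is invisible.}
\end{equation}
Thus (a) implies (d). Conversely, assume (d) and let $t$ be free of length $n$, so that no longer tuple is free. By Lemma \ref{lem symbols}(i), every $y$ lies in $\im\Psi_t+py\cO$, which gives $(*_t)$. By Lemma \ref{lem symbols}(ii), $p\cO\subseteq\im\Phi_t+\fa_e$, which gives $(**_t)$. Lemma \ref{lem deep} yields (a).

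Finally, let $K$ be maximal, let $t$ be free and let $x\in p\cO$. For $v(p)\leq\beta\leq e$, consider the set of families $a$ with $x-\Phi_t(a)\in\fa_\beta$. By \eqref{orth} and additivity modulo $p^2\cO$, it is empty or a coset of $\prod_i\fa_{(\beta-v(t^i))/p}$. The nonempty ones form a chain, so they have a common point, which gives a best approximation. The same argument applies to $y\in K^\times$ and $\Psi_t$, with $v(y)\leq\beta\leq v(py)$. So (c) holds.
\end{proof}

The first half of (c) holds under much weaker assumptions than maximality.

\begin{lemma}\label{lem defectless}
If $K$ is defectless, then $(*_t)$ holds for every free $t$. If $n<\infty$ and $t$ is free of length $n$, then $(*_t)$ is equivalent to $\omega^{n+1}=0$.
\end{lemma}

\begin{proof}
Let $K$ be defectless, let $s$ be free and let $y\in K^\times$. Let $L$ be generated over $K$ by $p$-th roots of the $s_j$. The extension $L(y^{1/p})/L$ is defectless, so it has a valuation basis containing $1$. Hence $v(y^{1/p}-b)$ attains a maximum for $b\in L$. Write $b=\sum_ia_is^{i/p}$. By $p$-independence, $pv(b)=\min_iv(a_i^ps^i)=v(\Psi_s(a))$. When this is at least $v(y)$, we have $(y^{1/p}-b)^p\equiv y-\Psi_s(a)$ modulo $py$. The maximum therefore gives a best approximation up to $v(py)$.

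For the second assertion, $(*_t)$ and Lemma \ref{lem span} show that the $\dlog t_j$ generate $\omega^1$. The converse is Proposition \ref{prop cartier}(iii) with $\beta=v(p)$.
\end{proof}

\section{Proof of Theorem \ref{thm cd}}\label{sec cd}

\begin{lemma}\label{lem defect}
If $K$ is not defectless, there are a finite extension $L/K$ containing $\mu_p$ and an invisible class in $\kk_1(L)$.
\end{lemma}

\begin{proof}
Take a finite Galois extension $M/K$ with defect that contains $\mu_p$. The defect is multiplicative, and it is a power of $p$ by Ostrowski's lemma. So $M$ has defect over the fixed field of a Sylow $p$-subgroup. Over that field, $M$ is a tower of Kummer extensions of degree $p$, and one of them, say $L(b^{1/p})/L$, is immediate. These two fields have the same graded ring, hence the same graded pieces by Proposition \ref{prop graded}. The nonzero class $\{b\}$ dies in the extension, so it has no level.
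\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cd}]
The numbers $g$ and $r$ do not change in a finite extension $L/K$. For $g$, apply the snake lemma to multiplication by $p$ on $\Gamma\subseteq\Gamma_L$, whose quotient is finite.

We first check that $\dim_p(K)\geq g+\dim_p(k)$ in any rank. Proposition \ref{prop graded}(i) shows that $\{t\}\neq0$ for every free $t$, so $\dim_p(K)\geq n$. Suppose that $H_p^{r+1}(l)\neq0$ for a finite extension $l/k$. Choose a finite extension of $K$ with residue field $l$, and adjoin $\mu_p$ to get a field $L$. The residue field of $L$ has degree prime to $p$ over $l$, so its group $H_p^{r+1}$ is still nonzero. By \eqref{top piece}, $\kk_{n+1}(L)\neq0$, so $\dim_p(K)\geq n+1$.

For the upper bounds, recall that $\dim_p(K)<q$ as soon as $\kk_q(L)=0$ for all finite $L/K$ containing $\mu_p$. This follows from the norm residue isomorphism by passing to a Sylow pro-$p$-subgroup \cite[I, \S\S3.3 and 4.1]{SerreCG}.

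(i) The field $K$ is defectless by Lemma \ref{lem defect}. Let $q=g+\dim_p(k)+1$ and let $L/K$ be finite with $\mu_p\subset L$. By \eqref{high degree}, $\kk_q(L)$ equals its subgroup $u_q^e$. This vanishes by \eqref{top piece}, since $q-|S|>\dim_p(k)$ for all $S$.

(ii) Here $\dim_p(K)=n$, so $\kk_{n+1}(L)=0$ for all finite $L/K$. Thus each $L$ satisfies (d).

(iii) Every finite extension $L/K$ is defectless, so $\omega_L^{n+1}=0$ by Lemma \ref{lem defectless}. By Theorem \ref{thm dlog} and the surjectivity of $\rho$,
\[\kk_{n+2}(L)=u_{n+2}(p\cO_L)=u_{n+2}(p^2\cO_L)=u_{n+2}(p^4\cO_L)=0.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm example}}\label{sec example}

We adapt the construction of \cite{Kuhlmann} to mixed characteristic and rank one. We use the following theorem of Gabber and Ramero \cite[Thm.~6.5.20]{GR}: if $L/F$ is an extension of valued fields with $F$ algebraically closed, then $\Omega^1_{\cO_L/\cO_F}$ is torsion-free.

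\paragraph{Construction}
Let $F=\overline\Q$, with a valuation such that $v(p)=1$. Each ball of $F$ contains two disjoint balls of any smaller radius, and $F$ is countable. So we can choose nested balls
\[B_m=\{x\in F:v(x-s_m)\geq-p^{-m-2}\}\qquad(m\geq0)\]
with $s_0=0$ and with empty intersection. Put $c_m=s_{m+1}-s_m$. Choose $\pi_m\in F$ with $v(\pi_m)=-p^{-m-1}$ and $\pi_{m+1}^p=\pi_m$. Then $c_m^p/\pi_m\in\cO_F$.

Give the rational function field $F(t,y_0)$ the Gauss valuation, and extend it to an algebraic closure $\widetilde K$. Define elements $y_m$ and $x_m=\pi_my_m$ of $\widetilde K$ by
\begin{equation}\label{tower}
y_m=y_{m+1}^p+t\,c_m^p/\pi_m,\qquad\text{that is,}\qquad x_m=x_{m+1}^p+t\,c_m^p.
\end{equation}
By induction, $y_m$ is a unit and $\bar t,\bar y_m$ are algebraically independent. So $F(t,y_m)$ has residue field $\overline\F_p(\bar t,\bar y_m)$. Hence $\bar t$ is not a $p$-th power in the residue field of $K_\infty=\bigcup_mF(t,y_m)$.

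By Zorn's lemma, choose a field $K$ between $K_\infty$ and $\widetilde K$ that is maximal with this property. It equals its strict Henselization, so it is Henselian and $k$ is separably closed. Its value group is $\Q$. Therefore $\Gal(\widetilde K/K)$ is a pro-$p$-group. By \eqref{top piece}, the groups $u_q^e$ vanish for all finite extensions of $K$.

\begin{lemma}\label{lem omega2}
Every finite extension $L/K$ satisfies $\omega_L^2=0$, $g=0$ and $r=1$.
\end{lemma}

\begin{proof}
The module $\Omega^1_{\cO_L/\cO_F}$ is flat, hence so is $\Omega^2_{\cO_L/\cO_F}$. The latter thus embeds in the line $\Omega^2_{L/F}$. By \eqref{tower}, $dt\wedge dy_m=py_{m+1}^{p-1}\,dt\wedge dy_{m+1}$. So the submodule contains $p^{-m}dt\wedge dy_0$ for all $m$, and it is the whole line. In particular it is $p$-divisible.

We have $\dlog F^\times=0$ in $\omega^1_L$, and $L^\times=F^\times\cO_L^\times$. So $d$ induces a surjection $\Omega^1_{\cO_L/\cO_F}\to\omega_L^1$, and $\omega_L^2=0$. Lemma \ref{lem residue} gives $r\leq1$, and $r\geq1$ because $k$ is imperfect.
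\end{proof}

By Lemma \ref{lem defectless}, property $(*_s)$ holds in every such $L$, for every free tuple $s$ of length one. In $K$ we may take $s=(t)$.

\begin{lemma}\label{lem nonzero}
The symbol $\{1+\lambda^px_0,t\}$ is nonzero in $\kk_2(K)$.
\end{lemma}

\begin{proof}
We have $v(\lambda^px_0)=e-1/p\geq1$. If the symbol vanishes, Lemma \ref{lem symbols}(ii) gives $a\in K^p$, that is, a family $(a_0,\dots,a_{p-1})$, with $\lambda^px_0\equiv\Phi_t(a)\pmod{\fa_e}$.

Put $b_m=x_1+\dots+x_m$. All the $x_{j+1}^p$ and $c_j^p$ have valuation at least $-1/p$. Summing \eqref{tower} therefore gives $x_0-x_m\equiv b_m^p-b_m+ts_m^p\pmod{\cO}$. Multiplying by $\lambda^p$ and subtracting, we get
\[\lambda^px_m\equiv\Phi_t(a_0-\lambda b_m,\ a_1-\lambda s_m,\ a_2,\dots,a_{p-1})\pmod{\fa_e}.\]
By \eqref{orth}, the element $z=a_1/\lambda$ satisfies $v(z-s_m)\geq-p^{-m-2}$ for all $m$.

Each $c\in F$ lies outside some $B_m$, and then $(z-c)/(s_m-c)\in1+\fm$. So $z\notin F$. As $F$ is algebraically closed, it also follows that $F(z)$ has residue field $\overline\F_p$. Thus $\widetilde K/F(z)$ has transcendence degree $1$, while its residue extension has transcendence degree $2$. This is impossible.
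\end{proof}

\begin{lemma}\label{lem K defectless}
The field $K$ is defectless.
\end{lemma}

\begin{proof}
Let $M/K$ be finite Galois, with group $G$. Let $G_+$ be the subgroup of those $\sigma$ for which $\inf_{x\in\cO_M}v(\sigma x-x)>0$. We first show that $G_+=G$, by an argument of Tate \cite[IV, \S1, Prop.~3]{SerreCL}.

Otherwise $G_+$ lies in a normal subgroup $H$ of index $p$. By the choice of $K$, the residue field of $E=M^H$ contains $\bar t^{\,1/p}$. So $\cO_E=\cO[z]$ for a lift $z$ of this element. Fix $\sigma\in G\smallsetminus H$ and put $\epsilon=v(\sigma z-z)>0$. For $x\in\cO_M$, the polynomial $f(X)=\prod_{h\in H}(X-hx)$ has coefficients in $\cO_E$ and vanishes at $x$. Hence
\[\sum_{h\in H}v(\sigma hx-x)=v\big((\sigma f-f)(x)\big)\geq\epsilon.\]
So $\cO_M$ is the union of the finitely many $\cO$-submodules $\{x:v(\sigma hx-x)\geq\epsilon/|H|\}$. Since $k$ is infinite, one of them is all of $\cO_M$. Then $\sigma h\in G_+\subseteq H$, a contradiction.

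Now suppose that $K$ is not defectless, and let $\{b\}\in\kk_1(L)$ be an invisible class given by Lemma \ref{lem defect}. By Lemma \ref{lem deep}, it has representatives $1+x$ with $v(x)<e$ arbitrarily close to $e$. Choose $M$ containing $L(b^{1/p})$, and $\sigma\in\Gal(M/L)$ moving $b^{1/p}$. The element $y=(1+x)^{1/p}-1$ has norm $\pm x$ over $L$, so $v(y)=v(x)/p$. Moreover $v(\sigma y-y)=e/p$. Dividing $y$ by an element of $F$ of the same valuation, we get a unit $y'$ with $v(\sigma y'-y')=(e-v(x))/p$. This is arbitrarily small, which contradicts $\sigma\in G_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm example}]
We have $g=0$ and $\dim_p(k)=r=1$. The field $K$ has transcendence degree $2$ over $F$, so $\dim_p(K)\leq2$. Equality holds by Lemma \ref{lem nonzero}, and $K$ is defectless by Lemma \ref{lem K defectless}.

As $K$ is Henselian of rank one and of characteristic $0$, completion preserves its absolute Galois group. It also preserves the value groups and residue fields of its finite extensions. So the completion $\widehat K$ is defectless, has $p$-dimension $2$, and satisfies $\kk_2(\widehat K)\neq0$. Finally $u_2^e=0$ for $\widehat K$, so every nonzero class in $\kk_2(\widehat K)$ is invisible by \eqref{high degree}.
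\end{proof}

\end{document}
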